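# A fractional Hall plateau in the dynamics of rotating ultracold bosons with impurities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Hall transport in a large cloud of rapidly rotating bosons with strong contact repulsion, driven by a time-dependent uniform force. The impurities may have either sign and may hold a finite fraction of the atoms. We require that they form islands, small compared with the cloud and separated by clean channels of at least polylogarithmic width. We prove from the Schrödinger dynamics that the Hall conductivity tends to $1/(2h)$ and the longitudinal conductivity to zero, with an explicit error bound. No spectral gap, mobility gap or localization is assumed for the system with impurities. In an explicit example, raising the rotation frequency moves atoms from the islands to the liquid. The filling factor then sweeps an interval of order one while the conductivity stays fixed.

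## 1. Introduction

The defining transport property of a quantum Hall system is that its conductance stays constant while its filling factor $\nu$ changes. Interactions alone cannot produce this. In a clean system the centre of mass decouples [1], and $\sigma_{yx}=\nu/h$. The accepted explanation is that impurities store particles without conducting, while a percolating incompressible liquid carries the current [2].

For non-interacting electrons, plateaux have been proved [3]. For interacting particles, the quantization theorems assume a many-body gap or a many-body mobility gap [4]. Recent work has established the gap of the Laughlin parent Hamiltonians [5, 6, 7], its stability under weak potentials [5], and a fractional Hall index on thin cylinders [8]. These results concern the incompressible state. They do not cover impurities that change the filling by a finite amount.

Ultracold atoms allow the mechanism to be tested with controlled impurities. Barberán et al. [9] followed numerically four rotating bosons with one point impurity under a periodic force. They found a short plateau in the resistivity, whose shape depends on the impurity position, and attributed it to a transfer between localized and extended atoms. They expected the plateau to become visible and independent of the positions in large clouds. Later numerical work obtained Hall responses from the drift [10] and the edge dynamics [11] of finite droplets.

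Our main result is a proof of such a plateau for large clouds, in the strong-coupling limit of the model of [9]. Its height is $1/(2h)$, its width in $\nu$ is of order one, and it does not depend on the arrangement or strength of the impurities within the stated class. To our knowledge, no earlier work derives a fractional plateau of finite width in $\nu$ from microscopic many-body dynamics without a spectral hypothesis on the disordered system. The one recent result that we import is the gap of the clean interaction [7].

Section 2 sets up the model and shows that the channels between impurities are filled with Laughlin liquid. Section 3 contains the transport theorem. Section 4 applies it to a periodic force and computes the transfer of atoms along the plateau. Section 5 discusses its scope. The appendices prove two lemmas and treat finite coupling.

## 2. The model

### 2.1 Hamiltonian and impurities

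We work in the lowest Landau level of a trap of frequency $\omega_\perp$ rotating at frequency $\Omega$, and put $\omega=\omega_\perp-\Omega>0$. We set $\hbar=1$, so $h=2\pi$, and use the oscillator length as unit. We write $z=x+iy$ and $dz=dx\,dy/\pi$. The measure $|A|=\int_Adz$ counts flux quanta.

Let $b_z$ annihilate an atom in the coherent orbital centred at $z$. Then
$$
[b_z,b_\zeta^\dagger]=Q(z,\zeta)=e^{z\bar\zeta-|z|^2/2-|\zeta|^2/2},\qquad b_z=\int Q(z,\zeta)\,b_\zeta\,d\zeta ,
$$
and $|Q(z,\zeta)|=e^{-|z-\zeta|^2/2}$. The local filling factor is $\rho(z)=\langle b_z^\dagger b_z\rangle$. A potential $f$ acts as $T(f)=\int f(z)\,b_z^\dagger b_z\,dz$. In particular $T(1)=\hat N$ and $T(|z|^2)=L+\hat N$, where $L$ is the angular momentum.

The Hamiltonian of [9] is $UV+\omega L+W+E(t)T(x)$, with
$$
V=\int b_z^{\dagger2}b_z^2\,dz,\qquad W=\int b_z^\dagger b_z\,dw(z).
$$
Here $U=g\omega_\perp/2\pi$ is the contact coupling and $E(t)$ plays the role of the electric field. Point impurities of strengths $\gamma_j$ at $a_j$ correspond to $w=-(\omega_\perp/\pi)\sum_j\gamma_j\delta_{a_j}$. We allow any real measure $w$.

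Let $P$ project onto $\mathcal Z=\ker V$. Its elements, the zero modes, are the wave functions divisible by $\prod_{i<j}(z_i-z_j)^2$. We use the following result.

**Clean gap** (Seidel and Tang [7]). *There is $\Delta>0$ such that, on the plane and for every atom number,*
$$
V\ge\Delta(1-P). \tag{1}
$$

Equation (29) of [7] gives $\Delta=3/250$. Its proof is in the archived releases cited there.

At strong coupling the motion takes place in $\mathcal Z$; Appendix C quantifies this. Including a chemical potential $\mu=\omega(R^2-1)$, the Hamiltonian on $\mathcal Z$ is
$$
H(t)=H_0+E(t)T(x),\qquad H_0=T(u)+PWP,\qquad u(z)=\omega(|z|^2-R^2). \tag{2}
$$
The operators $T(u)$ and $T(x)$ commute with $V$, since they are built from $\hat N$ and the generators of rotations and magnetic translations. We will see that $R$ is the radius of the liquid. We therefore define $\nu=N/R^2$.

We make two assumptions on the impurities.

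* **(A1)** $w$ is supported in $|z|\le\kappa R$, and its total variation is at most $\omega R^5$.
* **(A2)** The support of $w$ is a union of islands $I_j$ of diameter at most $\ell$, at mutual distances at least $10a$, where $\log^3R\le a\le\ell\le R$.

Nothing is assumed about the arrangement or signs inside an island. The islands may cover most of the cloud, including its edge. Condition (A1) permits a mean impurity potential of order $R\mu$.

We put
$$
\Lambda=\ell/a,\qquad s=a^{1/3},\qquad D=s^2\ge\log^2R .
$$
Constants $C,c>0$ depend only on $\kappa$, and $R$ is large. *Negligible* means $O(R^{-p})$ for every $p$, with energies measured in units of $\omega$.

A state is *admissible* if it is a density matrix on $\mathcal Z$ with at most $R^3$ atoms and finite $\langle L\rangle$. Its excess energy is $\mathcal E=\langle H_0\rangle-E_0$, where $E_0=\inf\operatorname{spec}H_0\le0$.

### 2.2 Three properties of zero modes

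Since $b_z$ commutes with every $b_\zeta^2$, it maps $\mathcal Z$ into itself. Call its restriction $\beta_z$. We have $\beta_z^2=0$, so no coherent orbital is doubly occupied. Hence
$$
\|\beta_z\|\le1,\qquad 0\le\rho\le1 .
$$
Let $G(z)=s^{-2}e^{-|z|^2/s^2}$, and let $\bar\rho=G*\rho$ be the smoothed density.

The first lemma is an incompressibility estimate of the kind introduced in [12]. We derive it from the dominance rule for monomials [13].

**Lemma 1.** *Every state on $\mathcal Z$ satisfies $\bar\rho\le\frac12+\frac1{4s^2}$.*

*Proof.* By magnetic translation it suffices to consider $\bar\rho(0)=\langle T(G)\rangle$. The operator $T(G)$ is diagonal in monomials. An atom with exponent $m$ contributes
$$
k(m)=s^{-2}\Big(\frac{s^2}{1+s^2}\Big)^{m+1}.
$$
A zero mode has degree at least $r(r-1)$ in any $r$ of its variables. So the exponents $m_1\le m_2\le\dots$ of each of its monomials satisfy $\sum_{i\le r}(m_i-2i+2)\ge0$ for all $r$.

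Because $k$ is convex and decreasing, summation by parts gives
$$
\sum_i[k(m_i)-k(2i-2)]\le\sum_ik'(m_i)(m_i-2i+2)\le0 .
$$
Finally, $\sum_{j\ge0}k(2j)=\frac{1+s^2}{1+2s^2}\le\frac12+\frac1{4s^2}$. ∎

The same degree count gives $T(u)\ge\omega(n^2-R^2n)$ on zero modes with $n$ atoms. By (A1) and $\rho\le1$, a ground state of $H_0$ therefore has $n^2-R^2n\le R^5$. Ground states are thus admissible.

The second lemma says that projecting onto $\mathcal Z$ preserves locality. It is proved in Appendix A.

**Lemma 2.** $\|[\beta_z,\beta_{z'}^\dagger]\|\le Ce^{-c|z-z'|}$, *uniformly in the atom number.*

The third lemma lets us join two zero-mode states along an arbitrary boundary. It is proved in Appendix B. For an open set $\Sigma\subset\{|z|\le(\kappa+2)R\}$, let $B_j=\{z:\operatorname{dist}(z,\partial\Sigma)<jD\}$.

**Lemma 3.** *Let $dK=u\,dz+dw$. If $\rho_1,\rho_2$ are densities of admissible states, then*
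$$
E_0\le\int_\Sigma\rho_1\,dK+\int_{\Sigma^c}\rho_2\,dK+C|K|(B_3)+\omega .
$$

### 2.3 The liquid between the islands

We cannot determine the state inside an island, and we will not need it. Put
$$
\rho_*=\tfrac12\mathbf 1_{|z|<R},\qquad \delta(z)=\operatorname{dist}(z,\operatorname{supp}w),\qquad m=\frac{\mathcal E}{\omega R^4}+\frac1s .
$$

**Proposition 4.** *Every admissible state satisfies*
$$
\int_{\delta\ge2a}(R+|z|)\,|\bar\rho-\rho_*|\,dz\le CR^3(\sqrt m+m). \tag{3}
$$

*Proof.* We take $\Sigma=\{\delta<r\}$ with $r\in[a,2a]$, so that $B_3\subset\{|\delta-r|<3D\}$. Averaging over $r$ shows that some choice gives $|B_3|\le CR^2D/a=CR^2/s$. Since $w$ vanishes on $B_3$, we get $|K|(B_3)\le C\omega R^4/s$.

Smoothing changes the energy little. For any admissible state,
$$
\Big|\int_{\Sigma^c}u(\bar\rho-\rho)\,dz\Big|\le C\omega R^4/s . \tag{4}
$$
Indeed, the integral equals $\int\rho\,[G*(u\mathbf 1_{\Sigma^c})-u\mathbf 1_{\Sigma^c}]\,dz$. On $B_3$ the bracket is $O(\omega R^2)$. Off $B_3$ it equals $\omega s^2\mathbf 1_{\Sigma^c}$, up to Gaussian tails with negligible integral. Now use $\rho\le1$, $\int\rho\,dz\le R^3$ and $s^3\le R$.

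Next, Lemma 1 gives the pointwise inequality
$$
|u|\,|\bar\rho-\rho_*|\le u(\bar\rho-\rho_*)+s^{-2}|u|\rho_* , \tag{5}
$$
where $\int|u|\rho_*\,dz=\omega R^4/4$.

Let $\rho^L$ be the density of the Laughlin state with $n=\lfloor R^2/2\rfloor$ atoms. This state has $L=n(n-1)$, so
$$
\int u(\bar\rho^L-\rho_*)\,dz=\omega(n-R^2/2)^2+\omega s^2n .
$$
By (5),
$$
\int|u|\,|\bar\rho^L-\rho_*|\,dz\le C\omega R^4/s . \tag{6}
$$

Now apply Lemma 3 with $\rho_1=\rho$ and $\rho_2=\rho^L$. Since $\langle H_0\rangle=\int\rho\,dK$ and $w$ is supported in $\Sigma$, the unknown energy of the islands cancels. What remains is
$$
\int_{\Sigma^c}u(\rho-\rho^L)\,dz\le\mathcal E+C\omega R^4/s .
$$
Combining this with (4), (5) and (6) gives
$$
\int_{\Sigma^c}|u|\,|\bar\rho-\rho_*|\,dz\le C\omega R^4m .
$$

Finally, let $\tau=\min(1,\sqrt m)$. The annulus $\big||z|^2-R^2\big|\le\tau R^2$ contributes at most $C\tau R^3$ to (3). Outside it, $R+|z|\le C|u|/(\tau\omega R)$, so the rest contributes at most $CR^3m/\tau$. ∎

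Jensen's inequality and (3) also give
$$
\int(R+|z|)\rho\,dz\le\int(R+|z|)\bar\rho\,dz\le CR^3(1+m). \tag{7}
$$

## 3. Time evolution

We measure transport through the change of $\int F\rho\,dz$ for a slowly varying function $F$. The choices $F=x$ and $F=y$ give the time integral of the total current. A smoothed step gives the number of atoms that cross a line.

Let $E$ be continuously differentiable on $[0,t]$, with $|E|\le\omega R$. Define
$$
d=\int_0^t|E|\,dt',\qquad \mathcal V=\sup|E|+\int_0^t|\dot E|\,dt',
$$
$$
\varepsilon^2=\frac{\mathcal E(0)}{\omega R^4}+a^{-1/3}+\frac\ell R\Big(1+\frac{\mathcal V}{\omega R}\Big).
$$

**Theorem 5.** *Assume (A1), (A2), $\varepsilon\le1$ and $\Lambda d\le R$. Let an admissible state evolve under (2). For every real $F\in C^2$ with $|\nabla F|\le1$ and $|\nabla^2F|\le1/a$,*
$$
\left|\int F\,[\rho(t)-\rho(0)]\,dz-\frac14\int_0^tE\,dt'\int_{|z|<R}\partial_yF\,dz\right|
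\le CR^2\big[\ell+\Lambda\omega t\,(\varepsilon R+\Lambda d)\big]. \tag{8}
$$

The leading term contains neither the impurities nor the atom number.

The force that the impurities exert on the atoms is unknown, so we replace $F$ by a function whose equation of motion does not contain it. This is a quantitative form of the percolation argument of [2].

*Proof.* At fixed atom number, $W$ is bounded and $T(x)$ is bounded relative to $(L+1)^{1/2}$. The evolution therefore preserves admissibility, and the Heisenberg equations below hold in expectation.

*Step 1: flattening.* Choose smooth functions $0\le\chi_j\le1$ that equal $1$ within distance $3a$ of $I_j$ and vanish beyond distance $4a$, with $|\nabla\chi_j|\le C/a$ and $|\nabla^2\chi_j|\le C/a^2$. Their supports are disjoint. Pick $c_j\in I_j$ and set
$$
f=F+\sum_j\chi_j\,(F(c_j)-F).
$$
Then $f$ is constant within distance $3a$ of each island, and
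$$
|f-F|\le5\ell,\qquad|\nabla f|\le C\Lambda,\qquad|\nabla^2f|\le C\Lambda/a .
$$
Since $f-F$ is supported in $|z|\le(\kappa+4)R$ and $\rho\le1$, at all times
$$
|\langle T(f-F)\rangle|\le C\ell R^2 . \tag{9}
$$

*Step 2: equation of motion.* Rotations and magnetic translations act on potentials by
$$
i[L,T(f)]=T(x\partial_yf-y\partial_xf),\qquad i[T(x),T(f)]=\tfrac12T(\partial_yf).
$$
With the drift velocity $v=(-\omega y,\ \omega x+E/2)$, this gives
$$
\frac d{dt}\langle T(f)\rangle=\int\rho\;v\cdot\nabla f\,dz+i\langle[PWP,PT(f)P]\rangle . \tag{10}
$$

Let $\zeta\in\operatorname{supp}w$. In the commutator with $\beta_\zeta^\dagger\beta_\zeta$ we may subtract the constant $f(\zeta)$ from $f$, because atom number is conserved. The $\beta_z$ commute with one another, so Lemma 2 yields
$$
\big\|[\beta_\zeta^\dagger\beta_\zeta,PT(f)P]\big\|\le C\Lambda\int_{|z-\zeta|\ge3a}|z-\zeta|\,e^{-c|z-\zeta|}\,dz .
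$$
By (A1) and $a\ge\log^3R$, the last term of (10) is negligible.

*Step 3: the current in the channels.* The function $\phi=v\cdot\nabla f$ vanishes where $\delta<3a$. It satisfies
$$
|\phi|+a|\nabla\phi|\le C\Lambda\omega(R+|z|).
$$
In particular $|\phi-G*\phi|\le C\Lambda\omega(R+|z|)\,s/a$. Write
$$
\int(\rho-\rho_*)\phi\,dz=\int(\bar\rho-\rho_*)\phi\,dz+\int\rho\,(\phi-G*\phi)\,dz .
$$
By (3) and (7), the right side is at most $C\Lambda\omega R^3(\sqrt m+m)$ in modulus.

The rotational part of $v$ contributes nothing to $\int\rho_*\phi\,dz$, since $\rho_*$ is radial. The divergence theorem, applied to $f-F$, then gives
$$
\int\rho_*\phi\,dz=\frac E4\int_{|z|<R}\partial_yF\,dz+O(|E|\ell R).
$$
Altogether,
$$
\left|\frac d{dt}\langle T(f)\rangle-\frac E4\int_{|z|<R}\partial_yF\,dz\right|
\le C\Lambda\omega R^3(\sqrt m+m)+C|E|\ell R , \tag{11}
$$
where $m$ is evaluated at the same time.

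*Step 4: heating.* The energy balance is
$$
\dot{\mathcal E}=-E\,\frac d{dt}\langle T(x)\rangle .
$$
Let $f$ now be the flattened version of $F=x$, and split $x=f+(x-f)$. For the first part we use (11), whose main term vanishes because $\partial_yx=0$. For the second we integrate by parts in time and use (9). For $t_1\le t$ this gives
$$
\mathcal E(t_1)\le\mathcal E(0)+C\ell R^2\mathcal V+C\ell R\int_0^{t_1}E^2\,dt'+C\Lambda\omega R^3\int_0^{t_1}|E|(\sqrt m+m)\,dt' .
$$
Since $\int_0^t E^2\,dt'\le\omega Rd\le\omega R^2$, it follows that
$$
m(t_1)\le Y(t_1):=C\varepsilon^2+\frac{C\Lambda}R\int_0^{t_1}|E|(\sqrt m+m)\,dt' .
$$
Hence $\frac d{dt}\log(1+\sqrt Y)\le C\Lambda|E|/R$. Using $\varepsilon\le1$ and $\Lambda d\le R$, we obtain throughout $[0,t]$
$$
\sqrt m+m\le C(\varepsilon+\Lambda d/R). \tag{12}
$$

*Step 5.* Insert (12) in (11), integrate over time, and return from $f$ to $F$ with (9). This gives (8). ∎

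To read off the conductivity, take $F=x$ and $F=y$ and divide by the area $\pi R^2$. The leading term of (8) corresponds to $j_x=0$ and $j_y=E/4\pi$, that is,
$$
\sigma_{xx}=0,\qquad\sigma_{yx}=\frac1{2h},\qquad|\rho_{yx}|=2h . \tag{13}
$$
For a smoothed step in $y$, whose width is a small fixed fraction of $R$, the statement takes the usual form. The current across the cut is $1/(2h)$ times the potential difference between the two edges, averaged over the width of the step.

## 4. The plateau structure

### 4.1 Periodic force

Take the force used in [9], $E(t)=-\lambda\xi(t)\sin\omega_dt$, where $\xi$ increases from $0$ to $1$ and $\lambda\le\omega R$. Start from a ground state and follow a fixed number $k$ of periods. Then $d\le C_k\lambda/\omega_d$ and $\mathcal V\le C_k\lambda$, and Theorem 5 gives the following.

**Corollary 6.** *Let*
$$
\eta=\frac{\ell\omega_d}\lambda+\Lambda^2\frac\omega{\omega_d}+\Lambda\frac{\omega R}\lambda\Big(a^{-1/6}+\sqrt{\ell/R}\Big).
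$$
*If $\eta$ is small enough, then for $t\le2\pi k/\omega_d$,*
$$
\left|\int z\,[\rho(t)-\rho(0)]\,dz-\frac{iR^2}4\int_0^tE\,dt'\right|\le C_k\,\eta\,\frac{R^2\lambda}{\omega_d}. \tag{14}
$$

The oscillating signal has size $R^2\lambda/\omega_d$, so $\eta$ bounds the relative error in (13). The first term of $\eta$ requires the drift to exceed the island size. The second requires the drive to be faster than the slow precession in the trap.

For example, take $a$ and $\ell$ of order $R^{3/4}$, $\lambda=\omega R$ and $\omega_d=\omega R^{1/8}$. Then $\eta=O(R^{-1/8})$. The error also tends to zero for weaker forces, as long as $\lambda/\omega R\gg R^{-1/8}$.

### 4.2 Transfer of atoms and width of the plateau

We now show that $\nu$ really varies. Fix $\theta\in(0,1)$ and a large mean atom number $N$. Let the islands be the squares of a periodic array with period $N^{3/8}$ and area fraction $\theta$, filling the disc $|z|^2\le3N/[\theta(1-\theta)]$. Give each square the constant potential $w_0$.

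For each $\Omega$, choose $\mu$ so that a ground state of $H_0$, possibly a mixture of degenerate ones, has mean atom number $N$. Put
$$
q=\frac{w_0}{N(\omega_\perp-\Omega)} .
$$

**Proposition 7.** *Let $q$ range over a compact subset of $\big(-\frac2\theta,\frac2{1-\theta}\big)$. As $N\to\infty$,*
$$
\nu\to\frac1{2+\theta q},\qquad\frac{N_{\rm islands}}N\to\theta\Big(1-\frac{(1-\theta)q}2\Big), \tag{15}
$$
*and (14) holds with $\eta=O(N^{-1/16})$ for the drive chosen above.*

*Proof.* Let $R^2/N$ be near $2+\theta q$, and put $R_1^2=R^2-w_0/\omega$. Both radii are of order $\sqrt N$ and lie inside the array. Assumptions (A1) and (A2) hold with $\kappa$ and $\Lambda$ bounded.

Take $\Sigma$ to be the union of the squares, so that $|B_3|\le CR^2/s$. The proof of (4) applies equally to $u+w_0$ on $\Sigma$. Together with Lemma 1, it gives
$$
E_0\ge\frac12\int_{\Sigma^c}\min(u,0)\,dz+\frac12\int_\Sigma\min(u+w_0,0)\,dz-o(\omega N^2).
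$$
For the matching upper bound, use Lemma 3 with Laughlin droplets of radius $R_1$ on $\Sigma$ and radius $R$ on $\Sigma^c$, followed by (4) and (6). The period of the array is $o(R)$, so
$$
E_0=-\frac\omega4\Big[(1-\theta)R^4+\theta\,(R^2-w_0/\omega)^2\Big]+o(\omega N^2).
$$

The energy $E_0$ is concave in $R^2$ and in $w_0$, with supergradients $-\omega N$ and $N_{\rm islands}$. When concave functions converge to a differentiable limit, their supergradients converge too. Hence
$$
2N=R^2-\theta w_0/\omega+o(N),\qquad N_{\rm islands}=\theta R_1^2/2+o(N),
$$
which is (15). The last claim is Corollary 6. ∎

Keep $N$ and a repulsive $w_0$ fixed, and raise $\Omega$. By (15), the fraction of atoms on the islands falls from $\theta$ to $0$. The filling factor sweeps the interval
$$
\frac{1-\theta}2<\nu<\frac12 ,
$$
and the conductivity stays at $1/(2h)$ throughout. This is the transfer proposed in [9], now involving a macroscopic number of atoms. As $\theta$ approaches $1$, the plateau covers nearly all of $(0,\frac12)$.

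For attractive islands, (15) gives $\nu>\frac12$. The excess atoms sit on islands beyond the edge of the liquid, and they do not contribute to the current.

### 4.3 Random positions

Assumptions (A1) and (A2) are deterministic. The theorem therefore covers every realization of random point impurities placed inside the islands, at any density compatible with (A1).

It also covers dilute impurities placed uniformly at random. Take a Poisson process in $|z|\le\kappa R$ with intensity $(100\pi e\,a^2)^{-1}$ per unit area, where $a=\log^7R$, and give each point a weight of modulus at most $\omega R^3$. Link points closer than $10a$ and take the clusters as islands.

The expected number of chains of $j+1$ distinct linked points is at most $CR^2e^{-j}$. With probability $1-O(1/R)$, (A1) holds and all clusters have diameter $O(a\log R)$. Then $\Lambda=O(\log R)$, and $\eta\to0$ for $\lambda=\omega R$ and $\omega_d=\omega\sqrt R$.

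## 5. Summary and discussion

We have derived a fractional Hall plateau from the dynamics of a trapped Bose gas. Low excess energy forces the channels between the islands to hold Laughlin liquid. The current can be computed in those channels alone, and the same computation shows that the drive heats the gas too little to spoil them. The islands may be compressible and gapless. The initial state need not be a ground state, since (8) only requires its excess energy to be small on the scale $\omega R^4$.

The result has limits.

* It concerns strong coupling. Appendix C allows finite $U$, but $U/\mu$ must grow as a power of $R$.
* The channels must widen logarithmically with the cloud. Uniformly random impurities at fixed positive density are not covered.
* It describes coarse-grained currents over times short compared with $1/\omega$.
* It is asymptotic. It does not decide whether the four-atom feature of [9] is a precursor of this plateau.

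## Appendix A. Locality of the zero-mode operators

We prove Lemma 2. That a gap implies exponential decay is familiar for lattice systems [14], and consequences of the gap for screening are discussed in [7]. Our argument combines Davies' exponential weights [15] with a real-space form of the pair-extraction identity, equation (23) of [7].

Fix the atom number. Define $(A\psi)_\zeta=b_\zeta^2\psi$, a square-integrable function of $\zeta$ with values in Fock space. Then $V=A^\dagger A$. Wick's theorem gives $AV=JA$, where $J$ is the bounded operator
$$
(J\Xi)_\zeta=V\Xi_\zeta+\int\big[4Q(\zeta,\zeta')\,b_{\zeta'}^\dagger b_\zeta+2Q(\zeta,\zeta')^2\big]\,\Xi_{\zeta'}\,d\zeta' .
$$

Let $\vartheta(\zeta)$ be real, bounded and 1-Lipschitz. We claim that
$$
\operatorname{Re}\langle\Xi,e^\vartheta Je^{-\vartheta}\Xi\rangle\ge-C_1\|\Xi\|^2 , \tag{A.1}
$$
with $C_1$ independent of the atom number.

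The $Q^2$ term is bounded by Schur's test. Put $p(z)=4e^{|z|-|z|^2/2}<7$. By Cauchy–Schwarz, the $Q$ term has modulus at most
$$
\iint p(\zeta-\zeta')\,\|b_{\zeta'}\Xi_\zeta\|\,\|b_\zeta\Xi_{\zeta'}\|\,d\zeta\,d\zeta'\le\int\langle\Xi_\zeta,T(p(\cdot-\zeta))\,\Xi_\zeta\rangle\,d\zeta .
$$
The inequality $7n\le n(n-1)+16$ gives $7b_z^\dagger b_z\le b_z^{\dagger2}b_z^2+16$. Multiplying by $p(z-\zeta)/7\le1$ and integrating over $z$, we get
$$
T(p(\cdot-\zeta))\le V+\tfrac{16}7\int p\,dz .
$$
The first term of $J$ absorbs $V$, which proves (A.1). Consequently
$$
\|e^\vartheta e^{-\sigma J}e^{-\vartheta}\|\le e^{C_1\sigma}\qquad(\sigma\ge0).
$$

Now let $\psi,\psi'\in\mathcal Z$ be unit vectors with the same atom number, and let $r=|z-z'|$. Then
$$
\langle\psi',[\beta_z,\beta_{z'}^\dagger]\psi\rangle=Q(z,z')\langle\psi',\psi\rangle-\langle b_z^\dagger\psi',(1-P)b_{z'}^\dagger\psi\rangle . \tag{A.2}
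$$
In the last term we insert
$$
1-P=e^{-\tau V}(1-P)+\int_0^\tau A^\dagger e^{-\sigma J}A\,d\sigma .
$$
By (1) and $\|b_z^\dagger P\|^2\le2$, the first piece contributes at most $2e^{-\Delta\tau}$.

For the second piece, note that $(Ab_{z'}^\dagger\psi)_\zeta=2Q(\zeta,z')\beta_\zeta\psi$, whose norm is at most $2e^{-|\zeta-z'|^2/2}$. Choose $\vartheta(\zeta)=\min(|\zeta-z'|,r)$, so that $\vartheta(\zeta)\ge r-|\zeta-z|$. Then
$$
\|e^\vartheta Ab_{z'}^\dagger\psi\|\le C,\qquad\|e^{-\vartheta}Ab_z^\dagger\psi'\|\le Ce^{-r}.
$$
Thus (A.2) has modulus at most $e^{-r^2/2}+2e^{-\Delta\tau}+C\tau e^{C_1\tau-r}$. Taking $\tau=r/2C_1$ proves the lemma. ∎

## Appendix B. Joining two states

We prove Lemma 3 by constructing a trial state. Write $r(z)=\operatorname{dist}(z,\partial\Sigma)$.

*Emptying the boundary.* Apply to each of the two states the auxiliary loss dynamics on $\mathcal Z$ generated by
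$$
\mathcal L\varrho=\int_{B_2}\Big(\beta_\zeta\varrho\beta_\zeta^\dagger-\tfrac12\{\beta_\zeta^\dagger\beta_\zeta,\varrho\}\Big)d\zeta .
$$
Average the result over the time interval $[0,R^{100}]$. Call the new states $\varrho_i'$ and their densities $\rho_i'$. The loss rate is $\int_{B_2}\rho\,dz$, and at most $R^3$ atoms can be lost. Hence
$$
\int_{B_2}\rho_i'\,dz\le R^{-97}. \tag{B.1}
$$
By Lemma 2, $\|\mathcal L^*(\beta_z^\dagger\beta_z)\|\le C\int_{B_2}e^{-c|z-\zeta|}d\zeta$. Therefore
$$
|\rho_i'(z)-\rho_i(z)|\le CR^{100}e^{-cr(z)}\qquad(z\notin B_3). \tag{B.2}
$$

*Splicing.* Let $t_1$ be the one-body operator obtained by projecting $\mathbf 1_\Sigma$ onto the lowest Landau level, and let $t_2=1-t_1$. The map
$$
\varphi\mapsto\big(t_1\varphi,\ t_2\varphi,\ (1-t_1^2-t_2^2)^{1/2}\varphi\big)
$$
is an isometry into three copies of the one-body space. Restrict $\varrho_1'\otimes\varrho_2'\otimes|0\rangle\langle0|$ to the Fock space over its range, tracing out the other modes.

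This defines a state $\tilde\varrho$ with at most $2R^3$ atoms. Its normally ordered expectations are obtained in $\varrho_1'\otimes\varrho_2'$ by replacing $b_z$ with
$$
\mathbf b_z=\int_\Sigma Q(z,\zeta)\beta_\zeta^{(1)}d\zeta+\int_{\Sigma^c}Q(z,\zeta)\beta_\zeta^{(2)}d\zeta .
$$
We have $\|\mathbf b_z\|\le2$. With $i=1$ on $\Sigma$ and $i=2$ on $\Sigma^c$, we also have
$$
\|\mathbf b_z-\beta_z^{(i)}\|\le4e^{-r(z)^2/2}. \tag{B.3}
$$
Equations (B.2) and (B.3) control the density off $B_3$. The errors have negligible integral against $|K|$. On $B_3$ the density is at most $4$. Thus
$$
\operatorname{tr}\tilde\varrho\,(T(u)+W)\le\int_\Sigma\rho_1\,dK+\int_{\Sigma^c}\rho_2\,dK+C|K|(B_3)+\omega/2 . \tag{B.4}
$$

The state $\tilde\varrho$ is nearly a zero mode. Off $B_1$, (B.3) and $\beta_z^2=0$ give $\|\mathbf b_z^2\|\le Ce^{-r(z)^2/2}$. For $z\in B_1$, the part of $\mathbf b_z$ coming from outside $B_2$ has norm at most $2e^{-D^2/2}$. The remaining part is controlled by (B.1) and Cauchy–Schwarz, which gives
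$$
\langle\mathbf b_z^{\dagger2}\mathbf b_z^2\rangle\le4\langle\mathbf b_z^\dagger\mathbf b_z\rangle\le CR^{-97}.
$$
Integrating over $z$ yields $\operatorname{tr}\tilde\varrho V\le CR^{-95}$.

*Projecting.* By (1), $\pi_0=\operatorname{tr}\tilde\varrho(1-P)\le CR^{-95}$. Hence $\|P\tilde\varrho P-\tilde\varrho\|_1\le2\sqrt{\pi_0}$.

On states with at most $2R^3$ atoms, $\|W\|\le2\omega R^8$ and $T(u)\ge-2\omega R^5$. Moreover, $T(u)$ commutes with $P$. Replacing $\tilde\varrho$ by $P\tilde\varrho P$ therefore raises the left side of (B.4) by less than $\omega/2$. The new value is at least $(1-\pi_0)E_0\ge E_0$. ∎

## Appendix C. Finite interaction strength

Fix $n\le R^3$ atoms and let $U\ge\omega R^{30}$. Write the unprojected Hamiltonian as $H_U=UV+H_1+W$, where $H_1=T(u)+E\,T(x)$ commutes with $V$. Put $S=-(UV)^{-1}(1-P)WP$. On $\mathcal Z$,
$$
H_U(1+S)-(1+S)H(t)=[H_1,S]+WS-SPWP .
$$
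By (A1), $\|W\|\le\omega R^8$ and $\|[H_1,W]\|\le C\omega^2R^9$. By (1), $\|S\|\le C\omega R^8/U$, and the right side has norm at most $C\omega^2R^{16}/U$. Duhamel's formula shows that the two evolutions of any zero mode differ in norm by $O(R^{-14})$ for $\omega t\le1$.

Now let $\psi$ be an $n$-atom ground state of $UV+T(u)+W$. Comparison with the Laughlin state gives $U\Delta\|(1-P)\psi\|^2\le C\omega R^8$, so $\|(1-P)\psi\|\le CR^{-11}$. It follows that the energy of the normalized vector $P\psi$ exceeds the lowest $n$-atom energy of $H_0$ by at most $\omega$.

If $|F|\le R$, then $\|T(F)\|\le R^4$, and these errors are absorbed in (8). For such $F$ and $\omega t\le1$, Theorem 5 therefore holds for the unprojected dynamics started from $\psi$, with $\mathcal E(0)$ the excess energy of the $n$-atom ground state of $H_0$. This includes the current across a cut.
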